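\documentclass[a4paper,11pt]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\icv}{\preceq_{\mathrm{icv}}}

\begin{document}

\title{Optimal rates for estimating distribution functions \\ under increasing concave and convex stochastic ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of conditional distribution functions $F_x$ increases in the increasing concave order if the integrals $M_x(y)=\int_{-\infty}^y F_x(t)\,dt$ decrease in $x$. When $M_x(y)$ is Lipschitz in $x$, $F_x(y)$ is Lipschitz in $y$ and the tails are exponential, Henzi (2021) estimated $F_x(y)$ uniformly at the rate $n^{-1/6}$, up to a logarithm. We show that the minimax rate is exactly $n^{-1/3}\log(n)$, with or without tail conditions, and we determine it for all H\"older indices in $(0,1]$. If the tail exponent exceeds two, a single estimator satisfies the order constraint and is minimax rate optimal for both $F_x$ and $M_x$, without knowledge of the indices. We also find the exact worst-case rates of Henzi's estimator for every tail exponent greater than one, both for $K$ samples and for a continuous covariate.
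\end{abstract}

\section{Introduction}
Stochastic orders give a way to estimate the conditional cumulative distribution functions (CDFs) $F_x(y)=\PP(Y\le y\mid X=x)$ without a parametric model. Under first order stochastic dominance the attainable accuracy is well understood. Write $\rho_n=\log(n)/n$. \citet{Moesching2020} proved that isotonic regression converges uniformly at the rate $\rho_n^{\alpha/(2\alpha+1)}$ if $F_x(y)$ is H\"older continuous in $x$ with index $\alpha$, and \citet{Bladt2026} have treated censored responses.

Less is known for orders that let the CDFs cross. One has $F_x\icv F_{x'}$ in the increasing concave order if and only if $M_x\ge M_{x'}$, where
\[
M_x(y)=\int_{-\infty}^yF_x(t)\,dt=\E[(y-Y)_+\mid X=x];
\]
see \citet[Chapter 4]{Shaked2007}. Replacing $(X,Y)$ by $(-X,-Y)$ gives the increasing convex order, so we only discuss $\icv$. The two-sample problem was studied by \citet{Rojo2003} and \citet{Elbarmi2009}. \citet{Henzi2021} extended the estimator of the latter article to $K$ samples and to continuous covariates, and proved what are, to our knowledge, the best uniform rates available for this order. For Lipschitz CDFs with exponential tails they are $n^{-1/4}$ for $K$ samples and $n^{-1/6}$ for a continuous covariate, up to logarithms. The second rate assumes that $M_x(y)$ is Lipschitz in $x$. For power tails with exponent $\lambda>2$ both rates are slower, and their exponents tend to zero as $\lambda\downarrow2$.

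This article determines the optimal rates under these assumptions. For a continuous covariate and Lipschitz CDFs, the minimax rate is $n^{-1/3}\log(n)$, and the full logarithm is necessary. For CDFs that are H\"older continuous with index $\beta<1$ it is $\rho_n^{\beta/(1+2\beta)}$. Neither rate depends on the tails. A better analysis of Henzi's estimator cannot give these rates. We sharpen the main theorem of \citet{Henzi2021} to its exact order and extend it to all $\lambda>1$, and find that the exponents $1/4$ and $1/6$ are the true worst-case exponents of that estimator. The usual bound for local empirical CDFs is not sufficient either. In the Lipschitz case the assumptions only make $F_x(y)$ H\"older continuous in $x$ with index $1/2$, which leads to $\rho_n^{1/4}$.

Our estimator splits the indicator $\one\{Y\le y\}$ according to the distance between $Y$ and $y$, and averages each part over its own covariate window. Letting the resolution in one variable depend on the scale in another is familiar from hyperbolic wavelet methods \citep[e.g.][]{Akakpo2016}, and \citet{Tang2025} use multiscale expansions in the response for distributional regression. The windows are selected by the method of \citet{Goldenshluger2011}. Minimax rates for conditional distributions under integrated losses and other smoothness assumptions are given by \citet{Dombry2023}, \citet{Tang2025} and \citet{Kunkel2026}.

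\section{Estimation}\label{sec:estimation}
Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be the observations, labelled so that $X_1\le\dots\le X_n$. Every estimator is defined at the observed covariates and takes at $x$ its value at a nearest covariate $X_{i(x)}$.

We first recall the estimator of \citet{Henzi2021}. For each $y$, let $\tilde M_{X_i}(y)$, $i=1,\dots,n$, be the antitonic least squares regression of $(y-Y_i)_+$ on $X_i$. Let $\hat M_x$ be the greatest convex minorant of $\tilde M_x$, and let $\hat F_x$ be the right derivative of $\hat M_x$. By Proposition 2.1 of that article, $\tilde M_x$ and $\hat M_x$ are piecewise linear with finitely many knots, and the $\hat F_x$ are $\icv$-ordered CDFs.

The new estimator is constructed in two steps. Put $u=5\log(n)$, $\nu=\lfloor\log_2n\rfloor$ and $v_j=2^{j-\nu}$ for $j=0,\dots,\nu$. Define
\[
\phi_0(t)=\one\{t\ge0\},\qquad \phi_j(t)=\min\{1,(t/v_{j-1}-1)_+\}\quad(1\le j\le\nu),\qquad\phi_{\nu+1}=0,
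\]
and $\psi_j=\phi_j-\phi_{j+1}$. The functions $\psi_0,\dots,\psi_\nu$ are nonnegative with sum $\phi_0$, and $\psi_j$ vanishes outside $[0,2v_j)$ for $j<\nu$. For fixed $y$ this gives
\[
F_x(y)=\sum_{j=0}^\nu\theta_j(x),\qquad\theta_j(x)=\E[\psi_j(y-Y)\mid X=x].
\]
For small $j$, the function $\theta_j$ may change quickly with $x$, which calls for a short window. But $\psi_j(y-Y)$ then has a small variance, so a short window is affordable.

Fix $i$ and $y$. For $k\le n$, let $B_i(k)$ be a set of $k$ consecutive indices containing $i$, centred at $i$ as nearly as possible, and put $\hat\theta_j(k)=k^{-1}\sum_{l\in B_i(k)}\psi_j(y-Y_l)$. For a vector $\bk$ of window sizes $k_0\le\dots\le k_\nu$, let
\[
T_\bk=\sum_{j=0}^\nu\hat\theta_j(k_j),\qquad V_\bk=\sum_{j=0}^\nu\frac{\hat\theta_j(k_j)}{k_j},\qquad s_\bk=2(uV_\bk)^{1/2}+\frac{4u}{k_0}.
\]
Let $\mathcal K$ consist of the vectors
\begin{equation}\label{eq:profiles}
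k_j=\min\bigl\{n,\lceil k\,2^{d_j}(1+d_j/3)^\tau\rceil\bigr\},\qquad d_j=(j-j_0)_+,
\end{equation}
with $k\in\{1,2,4,\dots,2^\nu\}$, $j_0\in\{0,\dots,\nu\}$ and $\tau\in\{-2,0,2\}$. There are at most $3(\nu+1)^2$ of them, and each is nondecreasing in $j$. With $\vee$ denoting the componentwise maximum, set
\[
A_\bk=\max_{\bk'\in\mathcal K}\bigl(|T_{\bk\vee\bk'}-T_{\bk'}|-2s_{\bk'}\bigr)_+ .
\]
The first-step estimator is $F^\circ_{X_i}(y)=T_{\hat\bk}$, where $\hat\bk$ minimizes $A_\bk+2s_\bk$ over $\mathcal K$. Here and below, ties are broken lexicographically.

The second step turns $F^\circ$ into ordered CDFs whose integrals are also accurate. Let $t_\gamma(z)=\min\{\max\{z,-\gamma\},\gamma\}$. Call a set $B$ of $w\ge u^2$ consecutive indices a \emph{block}, and define $\gamma_B=(w/u)^{1/2}$ and
\[
\mathbb M_B(y)=\frac1w\sum_{l\in B}(y-t_{\gamma_B}(Y_l))_+,\qquad
\sigma_B^2=\frac1w\sum_{l\in B}t_{\gamma_B}(Y_l)^2,\qquad e_B=\frac{2\sigma_B+6}{\gamma_B}.
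\]
Let $\mathcal G$ be the set of all tuples of CDFs $G_1\icv\dots\icv G_n$ that are supported on the grid $\mathcal T=n^{-1}\mathbb Z\cap[-2n,2n]$ and satisfy
\begin{equation}\label{eq:constraints}
\int_{-\infty}^tG_{\max B}(z)\,dz\le\mathbb M_B(t)+e_B,\qquad
\int_{-\infty}^tG_{\min B}(z)\,dz\ge\mathbb M_B(t)-e_B
\end{equation}
for all blocks $B$ and all $t\in\mathcal T$. Let $J\subseteq\R$ be the set of thresholds of interest, usually $J=\R$, and let $\mathcal T_J=\mathcal T\cap\{\lfloor ny\rfloor/n:y\in J\}$. We define $(F^*_{X_1},\dots,F^*_{X_n})$ as a minimizer over $\mathcal G$ of
\begin{equation}\label{eq:objective}
\max_{i\le n}\ \max_{t\in\mathcal T_J}|G_i(t)-F^\circ_{X_i}(t)|,
\end{equation}
and set $F^*=\hat F$ if $\mathcal G$ is empty. The minimization is a linear program of size polynomial in $n$. The $F_x^*$ are always $\icv$-ordered CDFs, and we write $M^*_x(y)=\int_{-\infty}^yF_x^*(t)\,dt$. Neither step uses any of the constants in the assumptions below.

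\section{Uniform consistency}\label{sec:consistency}
Before they are sorted, the covariates are independent and take values in a set $I$. Given the covariates, the responses are independent with CDFs $F_{X_i}$. The $F_x$ have finite means and increase with $x$ in the order $\icv$. The distributions may depend on $n$, but the sets $I$ and $J$ and the constants in the following conditions do not. All upper bounds are therefore uniform over the corresponding classes.

\medskip
\noindent\textbf{(K)} \ $I=\{1,\dots,K\}$, and each covariate takes each value with probability at least $p>0$.

\medskip
\noindent\textbf{(C1)} \ $I$ is an interval, on which the covariates have Lebesgue densities bounded below by $p>0$.

\medskip
\noindent\textbf{(C2)} \ For some $\alpha\in(0,1]$ and $L>0$, $\|M_x-M_{x'}\|_\infty\le L|x-x'|^\alpha$ for all $x,x'\in I$.

\medskip
\noindent\textbf{(H)} \ For some $\beta\in(0,1]$ and $C>0$, $|F_x(y)-F_x(z)|\le C|y-z|^\beta$ for all $x\in I$, $y\in J$, $z\in\R$.

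\medskip
\noindent\textbf{(Z)} \ All $F_x$ are supported on $\mathbb Z$, and $J=\R$.

\medskip
\noindent\textbf{(P)} \ For some $\lambda>1$ and $y_0\ge0$, $\PP(|Y|\ge y\mid X=x)\le y^{-\lambda}$ for all $y\ge y_0$ and $x\in I$.

\medskip
These conditions follow \citet{Henzi2021}, whose main theorem has $\alpha=1$ and $\lambda>2$. Exponential tails imply (P) for every $\lambda$. If the conditions hold only on a subinterval of the covariate domain, the observations outside it can be discarded. If the CDFs are H\"older continuous only within an interval $J'$, then (H) holds, with a larger $C$, for every $J$ at a positive distance from $\R\setminus J'$.

Write $I(\delta)=\{x\in I:x\pm\delta\in I\}$, $\delta_n=\rho_n^{1/(2\alpha+1)}$, and
\[
r_n=\begin{dcases}
n^{-1/3}\log(n),&\text{under (H) with }\alpha=\beta=1,\\
\rho_n^{\alpha\beta/(1+\beta+\alpha\beta)},&\text{under (H) with }\alpha\beta<1,\\
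\rho_n^{\alpha/(2\alpha+1)},&\text{under (Z)}.
\end{dcases}
\]

\begin{thm}\label{thm:upper}
Assume (C1) and (C2). There is a constant $D$, depending only on the constants in the conditions, such that the following statements hold with probability tending to one.
\begin{itemize}
\item[(i)] Under (H) or (Z),
\[
\sup_{x\in I,\,y\in J}|F^\circ_x(y)-F_x(y)|\le Dr_n .
\]
\item[(ii)] Under (P) with $\lambda>2$,
\[
\sup_{x\in I(\delta_n),\,y\in\R}|M^*_x(y)-M_x(y)|\le D\rho_n^{\alpha/(2\alpha+1)} .
\]
If in addition (H) or (Z) holds, then
\[
\sup_{x\in I,\,y\in J}|F^*_x(y)-F_x(y)|\le Dr_n .
\]
\end{itemize}
\end{thm}

The bounds for the CDFs hold up to the boundary of $I$. The tail condition in (ii) is there because $F^*$ also has to estimate $M_x$. If only the CDFs matter, one can take any ordered family whose uniform distance to $F^\circ$ on $I\times J$ is within $1/n$ of the smallest possible. By (i) and the triangle inequality, it has rate $r_n$ without (P).

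All rates in Theorem \ref{thm:upper} are optimal, including their logarithms. For the CDFs this is so even for bounded responses and a single threshold.

\begin{thm}\label{thm:lower}
Let the covariates be uniform on $I=[0,1]$, and let $\alpha,\beta\in(0,1]$ and $L>0$. Let $\mathcal P$ be the class of $\icv$-increasing families supported on $[-2,2]$ that satisfy (C2) and (H) with $C=3$ and $J=\R$, or the class of those that satisfy (C2) and (Z). Then there is $c>0$ such that
\begin{align*}
\liminf_{n\to\infty}\ \inf_{\check F}\ \sup_{\mathcal P}\ \PP\Bigl(\sup_{x\in[1/4,3/4]}|\check F_x(0)-F_x(0)|\ge cr_n\Bigr)&\ge\frac12,\\
\liminf_{n\to\infty}\ \inf_{\check M}\ \sup_{\mathcal P}\ \PP\Bigl(\sup_{x\in[1/4,3/4]}\|\check M_x-M_x\|_\infty\ge c\rho_n^{\alpha/(2\alpha+1)}\Bigr)&\ge\frac12,
\end{align*}
where the infima are over all estimators.
\end{thm}

Other values of $C$ follow by rescaling $Y$. If $\alpha\beta<1$, the least favourable perturbations have a single scale in $y$. If $\alpha=\beta=1$, of the order of $\log(n)$ scales are equally difficult, and each contributes $n^{-1/3}$ to the error.

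We now turn to $\tilde M$ and $\hat F$. The proof of Proposition 3.1 in \citet{Henzi2021} shows that, under (H) with $J=\R$,
\begin{equation}\label{eq:transfer}
\|\hat F_x-F_x\|_\infty\le(2+C)\|\tilde M_x-M_x\|_\infty^{\beta/(1+\beta)} .
\end{equation}
The next result is the sharp form of Theorem 3.2 of that article. It also shows that no power of $n$, and no logarithm, is lost in \eqref{eq:transfer} in the worst case.

\begin{thm}\label{thm:iso}
Assume (P), and either (K), or (C1) and (C2) with $\alpha=1$. Let
\[
c_n=\begin{dcases}
n^{-1/2},&\text{under (K) with }\lambda>2,\\
\rho_n^{1/2},&\text{under (K) with }\lambda=2,\\
n^{-(\lambda-1)/\lambda},&\text{under (K) with }1<\lambda<2,\\
\rho_n^{1/3},&\text{under (C1), (C2) with }\lambda\ge3,\\
n^{-(\lambda-1)/(2\lambda)},&\text{under (C1), (C2) with }1<\lambda<3,
\end{dcases}
\]
and let $I_n=I$ under (K) and $I_n=I(c_n)$ otherwise.
\begin{itemize}
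\item[(i)] $\sup_{x\in I_n}\|\tilde M_x-M_x\|_\infty=O_\PP(c_n)$. Hence $\sup_{x\in I_n}\|\hat F_x-F_x\|_\infty=O_\PP(c_n^{\beta/(1+\beta)})$ under (H) with $J=\R$.
\item[(ii)] Let the covariates be uniform on $\{1,2\}$ or on $[0,1]$. For all $\lambda>1$, $\beta\in(0,1]$ and $L>0$ there are $c>0$ and families satisfying the assumptions of the theorem with $y_0=2$, and (H) with $C=3$ and $J=\R$, such that
\[
\liminf_{n\to\infty}\PP\Bigl(\sup_{x\in I_n}\|\tilde M_x-M_x\|_\infty\ge c\,c_n,\ \ \sup_{x\in I_n}\|\hat F_x-F_x\|_\infty\ge c\,c_n^{\beta/(1+\beta)}\Bigr)>0 .
\]
In the first and fourth cases, the families are supported on $[-2,2]$.
\end{itemize}
\end{thm}

\begin{table}[t]
\centering
\caption{Uniform rates for a continuous covariate and $\alpha=1$.\label{tab:rates}}
\medskip
\small
\begin{tabular}{lllll}
\toprule
Target&Tails&\citet{Henzi2021}&Exact for $\tilde M$, $\hat F$&Minimax\\
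\midrule
$M$&exponential&$n^{-1/3}\log n$&$\rho_n^{1/3}$&$\rho_n^{1/3}$\\
$M$&$\lambda\ge3$&$\rho_n^{1/3}(n\log n)^{2/(3\lambda)}$&$\rho_n^{1/3}$&$\rho_n^{1/3}$\\
$M$&$2<\lambda<3$&$\rho_n^{1/3}(n\log n)^{2/(3\lambda)}$&$n^{-(\lambda-1)/(2\lambda)}$&$\rho_n^{1/3}$\\
$F$, $\beta=1$&exponential&$n^{-1/6}(\log n)^{1/2}$&$\rho_n^{1/6}$&$n^{-1/3}\log n$\\
$F$, $\beta<1$&exponential&$(n^{-1/3}\log n)^{\beta/(1+\beta)}$&$\rho_n^{\beta/(3+3\beta)}$&$\rho_n^{\beta/(1+2\beta)}$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:rates} compares the rates. Among tail exponents $\lambda>2$, the estimator $\tilde M$ is minimax rate optimal precisely when $\lambda\ge3$. Below that value a single extreme response determines its error. The resulting exponent is the one found by \citet{Han2019} for the $L_2$ error of least squares with heavy-tailed noise.

Under (K), the order $n^{-1/2}$ for $\tilde M$ agrees with the limit theorem discussed in \citet[Section 4]{Henzi2021}. It does not carry over to $\hat F$. The proof shows that for the fixed pair of uniform distributions on $[-2,2]$ and $[-1,1]$, the error of $\hat F$ is of order $n^{-1/4}$ with probability bounded away from zero. For $K=2$, $\hat F$ is the estimator of \citet{Elbarmi2009} with weights proportional to the sample sizes. The loss is easy to avoid under (K). With $\mathbb F_j$ the empirical CDF of sample $j$, take an ordered tuple that minimizes
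\[
\max_{j\le K}\Bigl(\|G_j-\mathbb F_j\|_\infty+\sup_y\Bigl|\int_{-\infty}^y(G_j-\mathbb F_j)(t)\,dt\Bigr|\Bigr)
\]
up to $1/n$. For $\lambda>2$ this criterion is $O_\PP(n^{-1/2})$ at the true CDFs, by the Dvoretzky--Kiefer--Wolfowitz inequality and \eqref{eq:onesample} below. The minimizer therefore estimates both $F_j$ and $M_j$ uniformly at the rate $n^{-1/2}$.

\section{Inference}\label{sec:inference}
\citet[Section 4]{Henzi2021} asks whether confidence bands for $M_x$ lead to useful bands for $F_x$. The constraints \eqref{eq:constraints} are of the type used for monotone regression functions by \citet{Duembgen2003} and \citet{Yang2019}, and they answer this question at the level of rates. Define
\[
\overline M_x(y)=\min_{B:\,X_{\max B}\le x}\{\mathbb M_B(y)+e_B\},\qquad
\underline M_x(y)=\max_{B:\,X_{\min B}\ge x}\{\mathbb M_B(y)-e_B\},
\]
where $B$ ranges over blocks, $\min\emptyset=\infty$ and $\max\emptyset=-\infty$, and let
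\[
\overline F_x(y)=\inf_{v>0}\frac{\overline M_x(y+v)-\underline M_x(y)}v,\qquad
\underline F_x(y)=\sup_{v>0}\frac{\underline M_x(y)-\overline M_x(y-v)}v .
\]

\begin{prop}\label{prop:bands}
Let $\omega_n=\delta_n^{\alpha\beta/(1+\beta)}$.
\begin{itemize}
\item[(i)] Under (P) with $\lambda>2$, one has $\underline F\le F\le\overline F$ on $I\times\R$ with probability tending to one. If also (C1), (C2) and (H) hold, the maximal width of this band on $I(\delta_n)\times J$ is $O_\PP(\omega_n)$.
\item[(ii)] Let the covariates be uniform on $[0,1]$. Consider any band whose simultaneous coverage is at least $1-a-o(1)$, uniformly over the $\icv$-increasing families on $[-2,2]$ that satisfy (H) with $C=3$ and $J=\R$. Then there are $c>0$ and a sequence of such families, also satisfying (C2), under which the maximal width on $[1/4,3/4]\times\{0\}$ is at least $c\omega_n$ with probability at least $1-2a-o(1)$.
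\end{itemize}
\end{prop}

In the Lipschitz case, $\omega_n=\rho_n^{1/6}$. The rate of $\hat F$ is thus the optimal width of bands whose validity does not rest on smoothness in $x$, although it is not the optimal rate of estimation.

\section{Discussion}
In the Lipschitz case, the optimal rate under the increasing concave order differs from the rate $\rho_n^{1/3}$ under first order dominance only by the factor $\log(n)^{2/3}$. This holds although smoothness in $x$ is required only of the integrated CDFs.

The constants in Section \ref{sec:estimation} were chosen for simple proofs, the construction is not scale equivariant, and the linear program is large. We make no claim about performance in small samples. We have also not determined the minimax rate for $M_x$ when $\lambda\le2$, or whether the order constrained least squares or maximum likelihood estimator attains $r_n$.

\appendix

\section{Auxiliary results}
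Throughout the appendices, $n$ is sufficiently large; in particular $u\ge16$. The symbols $\lesssim$ and $\asymp$ hide factors that depend only on the constants in the conditions.

Call a right-continuous random function $f:\R\to[-1,1]$ \emph{regular} if there is a nondecreasing random function $g:\R\to[0,n]$ with $|f(y)-f(z)|\le g(y)-g(z)$ for all $z\le y$. The first lemma is a bracketing version of Bernstein's inequality.

\begin{lem}\label{lem:bernstein}
Let $f_1,\dots,f_w$, $w\le n$, be independent and regular, and put $S(y)=\sum_l(f_l(y)-\E f_l(y))$.
\begin{itemize}
\item[(i)] With probability at least $1-4n^{-3}$, $|S(y)|\le(2u\sum_l\E f_l(y)^2)^{1/2}+u$ for all $y$.
\item[(ii)] Let $q_1,\dots,q_w$ also be independent and regular, with $f_l^2\le q_l$, and put $Q=\sum_lq_l$. With probability at least $1-8n^{-3}$, for all $y$,
\[
|S(y)|\le2(uQ(y))^{1/2}+4u\qquad\text{and}\qquad Q(y)\le2\E Q(y)+2u .
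\]
\end{itemize}
\end{lem}

\begin{proof}
Let $g_l$ be the function associated with $f_l$. Then $H=\sum_l\E g_l$ is nondecreasing with values in $[0,n^2]$, so the level sets of $\lfloor H\rfloor$ partition $\R$ into at most $2n^2$ intervals. Let $f_l^+$ and $f_l^-$ be the supremum and infimum of $f_l$ on one of them. By monotone convergence, $\sum_l\E(f_l^+-f_l^-)\le1$. Hence $\sum_l\E(f_l^\pm)^2\le\sum_l\E f_l(y)^2+2$ for each $y$ in the interval.

For independent $\zeta_l\in[-1,1]$, Bernstein's inequality \citep[Theorem 2.10]{Boucheron2013} states that $\sum_l(\zeta_l-\E\zeta_l)\le(2u\sum_l\E\zeta_l^2)^{1/2}+u/3$ with probability at least $1-e^{-u}=1-n^{-5}$. Apply it to $f_l^+$ and to $-f_l^-$ on each interval. Outside an event of probability at most $4n^{-3}$,
\[
|S(y)|\le\Bigl(2u\sum_l\E f_l(y)^2\Bigr)^{1/2}+2u^{1/2}+u/3+1\quad\text{for all }y.
\]
This gives (i), because $u\ge16$.

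Applied to the $q_l$, part (i) gives $|Q-\E Q|\le(2u\E Q)^{1/2}+u\le\E Q/2+2u$. Thus $Q\le2\E Q+2u$ and $\sum_l\E f_l^2\le\E Q\le2Q+4u$. Inserting the last bound in (i) proves (ii).
\end{proof}

We will apply the lemma to the functions $\xi(y,z)=(y-z)_+-y_+$. Note that $|\xi(y,z)|\le|z|$. If $|Z|\le\gamma$, then $y\mapsto\xi(y,Z)/\gamma$ is regular, with $g(y)=1+t_\gamma(y)/\gamma$.

\begin{lem}\label{lem:design}
Under (C1), with probability tending to one, every subinterval of $I$ of length $d\ge\log(n)^2/n$ contains at least $npd/4$ covariates.
\end{lem}

\begin{proof}
Divide $I$ into cells of equal length $\ell$, with $\log(n)^2/(8n)\le\ell\le\log(n)^2/(4n)$. By Chernoff's bound, a cell contains fewer than $np\ell/2$ covariates with probability at most $\exp(-np\ell/8)$. So with probability tending to one no cell does. An interval of length $d\ge4\ell$ contains cells of total length at least $d/2$.
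\end{proof}

On this event, $|X_{i(x)}-x|\le\log(n)^2/n$ for all $x\in I$, and
\begin{equation}\label{eq:spacing}
|X_l-x|\lesssim k/n\qquad\text{if }|l-i(x)|<k\text{ and }k\ge\log(n)^2 .
\end{equation}

The next lemma is the standard second moment bound for mixtures; see \citet[Chapter 2]{Tsybakov2009} for the method.

\begin{lem}\label{lem:mixture}
Let the covariates be uniform on $[0,1]$, and let $P_0,\dots,P_N$ be the laws of the sample under conditional densities $f^0_x,\dots,f^N_x$. Suppose that $f^m_x=f^0_x$ for $x\notin U_m$, where $U_1,\dots,U_N$ are disjoint, and that
\[
\chi_m^2=\int_0^1\!\!\int\frac{(f_x^m-f_x^0)^2}{f_x^0}\,dx\le\frac{\log N}{2n},\qquad m=1,\dots,N,
\]
where the inner integral is with respect to the dominating measure. Then $|P_0(E)-N^{-1}\sum_{m=1}^NP_m(E)|\le N^{-1/4}$ for every event $E$.
\end{lem}

\begin{proof}
The likelihood ratios $Z_m=dP_m/dP_0$ satisfy $\E_0Z_mZ_{m'}=1$ for $m\ne m'$, and $\E_0Z_m^2=(1+\chi_m^2)^n\le N^{1/2}$. Their average thus has mean one and variance at most $N^{-1/2}$. The Cauchy--Schwarz inequality gives the claim.
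\end{proof}

\begin{lem}\label{lem:gcm}
Suppose that $\tilde M_x=\tilde M_{x'}$ on $[-1,\infty)$ and that neither $\hat F_x$ nor $\hat F_{x'}$ is constant on $[-1,0]$. Then $\hat F_x(0)=\hat F_{x'}(0)$.
\end{lem}

\begin{proof}
The function $\hat M_x$ has a knot $t\in(-1,0]$. At this knot $\hat M_x(t)=\tilde M_x(t)$, since otherwise a short chord would give a larger convex minorant. Let $g$ be the greatest convex minorant of the restriction of $\tilde M_x$ to $[-1,\infty)$. There $\hat M_x\le g\le\tilde M_x$, so $g(t)=\hat M_x(t)$ and $g'(t+)\ge\hat F_x(t)$. The function equal to $\hat M_x$ to the left of $t$ and to $g$ to the right of $t$ is therefore a convex minorant of $\tilde M_x$. Hence $\hat M_x=g$ on $[0,\infty)$. The same holds for $x'$, with the same $g$.
\end{proof}

Finally, we need two facts on antitonic regression with distinct covariates \citep[Section 4.1]{Moesching2020}. Let $\mathbb A_{a,b}(y)$ be the average of $(y-Y_l)_+$ over $a\le l\le b$. Then
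\begin{gather}
\tilde M_{X_i}(y)=\min_{a\le i}\,\max_{b\ge i}\,\mathbb A_{a,b}(y),\label{eq:minmax}\\
\tilde M_{X_i}(y)>\tilde M_{X_{i+1}}(y)\quad\Longrightarrow\quad\mathbb A_{a,i}(y)>\mathbb A_{i+1,b}(y)\ \text{ for all }a\le i<b.\label{eq:break}
\end{gather}

\section{Proofs of theoretical results}
In the proofs of the upper bounds we condition on the covariates. Under (C1), we assume that they satisfy the conclusion of Lemma \ref{lem:design}.

\begin{proof}[Proof of Theorem \ref{thm:upper} (i)]
We prove the bound for all $y$ within $1/n$ of a point of $J$, since this is needed for part (ii).

\emph{Concentration.} Fix $i$ and a vector $\bk$ that is the maximum of two, possibly equal, elements of $\mathcal K$. Put
\[
f_l(y)=\sum_j\frac{k_0}{k_j}\one\{l\in B_i(k_j)\}\psi_j(y-Y_l),\qquad
q_l(y)=\sum_j\frac{k_0^2}{k_j^2}\one\{l\in B_i(k_j)\}\psi_j(y-Y_l).
\]
Both functions are regular, with $g(y)=2\sum_j\phi_j(y-Y_l)$. Since $\sum_j\psi_j\le1$, the Cauchy--Schwarz inequality gives $f_l^2\le q_l$. Moreover, $\sum_lf_l=k_0T_\bk$ and $\sum_lq_l=k_0^2V_\bk$. There are at most $n^2$ pairs $(i,\bk)$. By Lemma \ref{lem:bernstein}, with probability at least $1-8/n$,
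\begin{equation}\label{eq:event}
|T_\bk-\E T_\bk|\le s_\bk\lesssim(u\,\E V_\bk)^{1/2}+u/k_0
\end{equation}
for all these pairs and all $y$. Assume this from now on.

\emph{An oracle inequality.} Fix $x\in I$ and $y$, let $i=i(x)$, and for $\bk\in\mathcal K$ put
\[
b_\bk=\sum_{j=0}^\nu\ \max_{|l-i|<k_j}|\theta_j(X_l)-\theta_j(x)| .
\]
Then $|\E T_\bk-F_x(y)|\le b_\bk$. Also $|\E T_{\bk\vee\bk'}-\E T_{\bk'}|\le2b_\bk$, because only indices with $k_j'<k_j$ contribute to the difference. Each summand of $V_{\bk\vee\bk'}$ is a summand of $V_\bk$ or of $V_{\bk'}$, so $s_{\bk\vee\bk'}\le s_\bk+s_{\bk'}$. With \eqref{eq:event} this gives $A_\bk\le2b_\bk+s_\bk$. Comparing both $T_{\hat\bk}$ and $T_\bk$ with $T_{\bk\vee\hat\bk}$ yields
\[
|T_{\hat\bk}-T_\bk|\le(A_\bk+2s_{\hat\bk})+(A_{\hat\bk}+2s_\bk)\le2(A_\bk+2s_\bk).
\]
Therefore
\begin{equation}\label{eq:oracle}
|F^\circ_x(y)-F_x(y)|\le5b_\bk+7s_\bk\qquad\text{for every }\bk\in\mathcal K .
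\end{equation}

\emph{The rate under (H).} For $j<\nu$ we have $0\le\theta_j(x)\le F_x(y)-F_x(y-2v_j)$ and $v_j\ge1/n$, while $\theta_\nu\le1=v_\nu$. For $1\le j\le\nu$,
\[
\E[\phi_j(y-Y)\mid X=x]=\frac{M_x(y-v_{j-1})-M_x(y-v_j)}{v_{j-1}} .
\]
Hence (H) and (C2) give, for all $x,x'\in I$,
\begin{equation}\label{eq:theta}
0\le\theta_j(x)\lesssim v_j^\beta\quad(j\ge0),\qquad
|\theta_j(x)-\theta_j(x')|\le6L|x-x'|^\alpha/v_j\quad(j\ge1).
\end{equation}
Let $\Lambda=\log(n)$ if $\alpha=\beta=1$, and $\Lambda=1$ otherwise. In both cases
\begin{equation}\label{eq:balance}
r_n^{1+\alpha+1/\beta}=\Lambda^{1+\alpha}\rho_n^\alpha .
\end{equation}
In \eqref{eq:profiles}, choose $j_0$ and $k$ with $v_{j_0}\asymp r_n^{1/\beta}$ and $k\asymp\Lambda\log(n)/r_n$. This is possible because $2/n\le r_n^{1/\beta}\le1$, and it gives $\log(n)^2\le k\le n$. Take $\tau=2$ if $\alpha<1$, $\tau=-2$ if $\alpha=1>\beta$, and $\tau=0$ if $\alpha=\beta=1$. In each case
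\[
\sum_{d=0}^\nu2^{(\alpha-1)d}(1+d/3)^{\alpha\tau}\lesssim\Lambda,\qquad
\sum_{d=0}^\nu2^{(\beta-1)d}(1+d/3)^{-\tau}\lesssim\Lambda .
\]
To bound $b_\bk$, use the first part of \eqref{eq:theta} for $j\le j_0$, and the second part with \eqref{eq:spacing} for $j>j_0$. By \eqref{eq:balance},
\[
b_\bk\lesssim v_{j_0}^\beta+\frac{\Lambda(k/n)^\alpha}{v_{j_0}}
\lesssim r_n+\Lambda^{1+\alpha}\rho_n^\alpha\,r_n^{-\alpha-1/\beta}=2r_n .
\]
Furthermore $\E V_\bk\lesssim\sum_jv_j^\beta/k_j\lesssim\Lambda r_n/k+1/n$, where $1/n$ accounts for the indices with $k_j=n$. Thus $s_\bk\lesssim r_n+\rho_n^{1/2}\lesssim r_n$ by \eqref{eq:event}, and \eqref{eq:oracle} gives the claim.

\emph{The rate under (Z).} Now $F_x(y)=M_x(\lfloor y\rfloor+1)-M_x(\lfloor y\rfloor)$, so $\|F_x-F_{x'}\|_\infty\le2L|x-x'|^\alpha$. Also
\[
\theta_j(x)=\psi_j(y-\lfloor y\rfloor)\{F_x(y)-F_x(y-1)\}+\one\{j=\nu\}F_x(y-1).
\]
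Take $j_0=\nu$ and $k\asymp n\delta_n$, so that all $k_j$ equal $k$. Then $b_\bk\lesssim\delta_n^\alpha=r_n$. Since $V_\bk\le1/k$, also $s_\bk\lesssim(\rho_n/\delta_n)^{1/2}=r_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} (ii)]
Since $\lambda>2$, the conditional second moments of $Y$ are bounded, and
\begin{equation}\label{eq:tail}
\E[(|Y|-\gamma)_+\mid X=x]\le1/\gamma\qquad\text{for }\gamma\ge\max\{1,y_0\}.
\end{equation}
For each block $B$, apply Lemma \ref{lem:bernstein} (ii) to $f_l(y)=\xi(y,t_{\gamma_B}(Y_l))/\gamma_B$ and $q_l=t_{\gamma_B}(Y_l)^2/\gamma_B^2$, $l\in B$. Here $Q=u\sigma_B^2$ and $\gamma_B/w=1/(u\gamma_B)$, so the lemma gives $\|\mathbb M_B-\E\mathbb M_B\|_\infty\le(2\sigma_B+4)/\gamma_B$. As $\gamma_B\ge u^{1/2}\to\infty$, \eqref{eq:tail} bounds the effect of truncation. Hence, with probability at least $1-8/n$, all blocks satisfy
\begin{equation}\label{eq:band}
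\Bigl\|\mathbb M_B-\frac1w\sum_{l\in B}M_{X_l}\Bigr\|_\infty\le e_B-\frac1{\gamma_B},\qquad e_B\lesssim(u/w)^{1/2}.
\end{equation}
Assume this from now on.

\emph{A feasible point.} Put $\pi=n^{-2}$. Given $X=x$, let $Y^\flat$ equal $t_n(Y)$ with probability $1-\pi$, and otherwise, independently of $Y$, the constant $-n-(1-\pi)M_x(-n)/\pi$. By \eqref{eq:tail}, this constant lies in $[-2n,-n]$. The integrated CDF of $Y^\flat$ is
\[
M^\flat_x(y)=\begin{cases}
\bigl((1-\pi)M_x(-n)+\pi(y+n)\bigr)_+,&y\le-n,\\
(1-\pi)M_x(y)+\pi(y+n),&-n\le y\le n,
\end{cases}
\]
and it has slope one on $[n,\infty)$. It is therefore nonincreasing in $x$. Moreover, given $X=x$, we have $\PP(Y^\flat\ne Y)\le2n^{-2}$ and $\E|Y^\flat-Y|\le4/n$.

Interpolating $M_x^\flat$ linearly between the points of $n^{-1}\mathbb Z$ gives the integral of a CDF $G_x^0$ supported on $\mathcal T$. The $G^0_x$ are $\icv$-increasing, and their integrals are within $5/n\le1/\gamma_B$ of $M_x$. By \eqref{eq:band} and the monotonicity of $M_x$ in $x$, the tuple $(G^0_{X_1},\dots,G^0_{X_n})$ belongs to $\mathcal G$.

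\emph{The integrated CDFs.} Let $x\in I(\delta_n)$ and $B=\{l\le i(x):X_l\ge x-\delta_n\}$. This is a block of size at least $np\delta_n/8$, so $e_B\lesssim\delta_n^\alpha$. For $t\in\mathcal T$, \eqref{eq:constraints} and \eqref{eq:band} give
\[
M^*_x(t)\le\mathbb M_B(t)+e_B\le M_{x-\delta_n}(t)+2e_B\le M_x(t)+L\delta_n^\alpha+2e_B .
\]
The corresponding block to the right of $i(x)$ gives the lower bound. Passing from $\mathcal T$ to $\R$ adds at most $1/n$. Indeed, $M_x^*-M_x$ is $1$-Lipschitz, and by \eqref{eq:tail} it varies by at most $1/n$ on each of $(-\infty,-2n]$ and $[2n,\infty)$.

\emph{The CDFs.} Let $t\in\mathcal T_J$. On $[t,t+1/n)$, the function $F_x$ is constant under (Z), and varies by at most $2Cn^{-\beta}\lesssim r_n$ under (H). Since $G^0_x(t)$ is the average of the CDF of $Y^\flat$ over this interval, $|G^0_x(t)-F_x(t)|\lesssim r_n$. The proof of (i) gives $|F_x^\circ(t)-F_x(t)|\lesssim r_n$ for all $x\in I$. So \eqref{eq:objective} is $\lesssim r_n$ at the feasible point, and hence at the minimizer. For $y\in J\cap[-2n,2n]$ and $t=\lfloor ny\rfloor/n$, it follows that
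\[
|F^*_x(y)-F_x(y)|\le|F^*_x(t)-F^\circ_x(t)|+|F^\circ_x(t)-F_x(t)|+|F_x(t)-F_x(y)|\lesssim r_n .
\]
For $|y|>2n$, the error is at most $n^{-2}$ by (P).
\end{proof}

The lower bounds for a continuous covariate share one construction. Fix smooth functions $g$ and $\kappa$ that vanish outside $(-1,1)$, with $g(t)=t$ for $|t|\le1/2$ and $0\le\kappa\le1=\kappa(0)$. Below, $c_0$ denotes constants that depend only on $g$ and $\kappa$. We first choose $0<\eta\le\min\{1/500,L/54\}$ and then $\varepsilon>0$, both sufficiently small and independent of $n$.

Given $h=h_n\to0$, define
\[
N=\lfloor h^{-\alpha}/10\rfloor,\qquad z_m=\frac14+\frac{m-1/2}{2N},\qquad U_m=[z_m-2h,z_m+2h],\qquad m=1,\dots,N.
\]
The centres are at least $5h^\alpha$ apart, so the $U_m$ are disjoint subsets of $[1/4,3/4]$. In every application, $\log N\asymp\log n$. Let $S(x)$ be $h^{\alpha-1}$ times the Lebesgue measure of $[0,x]\cap\bigcup_mU_m$. Then $0\le S\le1$ and
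\begin{equation}\label{eq:stair}
|S(x)-S(x')|\le9|x-x'|^\alpha .
\end{equation}
For $|x-x'|\le h$ this follows from $S'\le h^{\alpha-1}$. An interval of length $d>h$ meets at most $2+d/(5h^\alpha)$ of the $U_m$, and each contributes at most $4h^\alpha$.

For $|s|\le2$, let $q_s(y)=1/4+\eta sy$ on $[-2,2]$. This is a density with values in $[1/8,3/8]$. Its integrated CDF has derivative $-\eta W(y)$ with respect to $s$, where
\[
W(y)=\frac12\int_{-\infty}^y(4-t^2)_+\,dt,\qquad0\le W\le\frac{16}3,\qquad W(y)\ge\frac56\ \text{ for }y\ge-1 .
\]
For $r\in[0,1/2]$ and $v\in(0,1]$, the \emph{base family} has densities
\[
f^0_x=(1-r)q_{S(x)}+\frac r{2v}\one_{[-v,v]}
\]
and integrated CDFs $M^0_x$. We add to $M_x^0(y)$ smooth functions $\Delta_m(x,y)$ that are supported in $[z_m-h,z_m+h]\times[-1,1]$ and satisfy
\begin{equation}\label{eq:slope}
|\partial_x\Delta_m|\le\eta h^{\alpha-1}/6 .
\end{equation}
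This adds $\partial_y^2\Delta_m$, which integrates to zero, to the density. On $U_m\times[-1,\infty)$ we have $\partial_xM^0_x\le-\eta h^{\alpha-1}/3$. So after adding any number of the $\Delta_m$,
\begin{equation}\label{eq:ordered}
-6\eta S'(x)\le\partial_xM_x(y)\le0
\end{equation}
for all $y$ and almost all $x$. If the new densities are nonnegative, the family is therefore $\icv$-increasing, and it satisfies (C2) by \eqref{eq:stair}.

The \emph{single-scale perturbation} is
\begin{equation}\label{eq:single}
\Delta_m(x,y)=\varepsilon h^\alpha\kappa\Bigl(\frac{x-z_m}h\Bigr)g\Bigl(\frac yv\Bigr),
\end{equation}
which satisfies \eqref{eq:slope} for small $\varepsilon$. We mostly use it with
\begin{equation}\label{eq:scales}
v=h^{\alpha/(1+\beta)},\qquad r=v^\beta .
\end{equation}
Then $h^\alpha=rv$, so $\partial_y\Delta_m(z_m,0)=\varepsilon r$ and $|\partial_y^2\Delta_m|\le c_0\varepsilon r/v\le r/(2v)$. On $[-2,2]$, the densities then lie between $1/16$ and $3/8+v^{\beta-1}\one_{[-v,v]}$. An interval of length $d\le1$ has mass at most $3d/8+v^{\beta-1}\min\{d,2v\}\le3d^\beta$, so (H) holds with $C=3$ and $J=\R$.

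\begin{proof}[Proof of Theorem \ref{thm:lower}]
In each case, we give a base family and $N$ alternatives in $\mathcal P$ such that $\chi_m^2\le c_0\varepsilon^2\rho_n$. For small $\varepsilon$, Lemma \ref{lem:mixture} then applies. Suppose that each alternative is at distance at least $2d$ from the base family in the loss considered. Let $E$ be the event that the estimator is at distance less than $d$ from the base family. Then $P_0(E^c)+N^{-1}\sum_mP_m(E)\ge1-N^{-1/4}$. So under one of the families the loss is at least $d$ with probability at least $1/2-o(1)$.

\emph{CDFs under (H), $\alpha\beta<1$.} Use \eqref{eq:single} and \eqref{eq:scales} with $h=r_n^{(1+\beta)/(\alpha\beta)}$. Then $r=r_n$ and $hr=\rho_n$. Since $f_x^0\ge r/(2v)$ on $[-v,v]$,
\[
\chi_m^2\le c_0\,hv\,(\varepsilon r/v)^2\,(v/r)=c_0\varepsilon^2\rho_n .
\]
The CDFs differ by $\varepsilon r_n$ at $(z_m,0)$.

\emph{CDFs under (H), $\alpha=\beta=1$.} Let $h=n^{-1/3}$, $r=0$, $k=\lfloor\log_2(n)/3\rfloor$ and
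\[
\Delta_m(x,y)=\varepsilon h\sum_{j=0}^k2^{-j}\,\kappa\Bigl(\frac{2^j(x-z_m)}h\Bigr)g(2^jy).
\]
Because $|g(t)|\le c_0|t|\one\{|t|\le1\}$, the sum $\sum_j|g(2^jy)|$ is bounded uniformly in $y$ and $k$. Hence $|\partial_x\Delta_m|\le c_0\varepsilon$, and \eqref{eq:slope} holds. The functions $g''(2^jy)$ vanish outside the disjoint sets $\{2^{-j-1}<|y|<2^{-j}\}$. Hence $|\partial_y^2\Delta_m|\le c_0\varepsilon h2^k\le c_0\varepsilon$, so the perturbed densities take values in $[0,1]$ and (H) holds. By the same disjointness,
\[
\chi_m^2\le8\sum_{j=0}^k(\varepsilon h2^j)^2\,(h2^{-j})\,2^{-j}\int\kappa^2\int(g'')^2
\le c_0\varepsilon^2\frac{k+1}n\le c_0\varepsilon^2\rho_n .
\]
All scales contribute equally at $(z_m,0)$, where the CDFs differ by
\[
\partial_y\Delta_m(z_m,0)=\varepsilon h(k+1)\ge\varepsilon n^{-1/3}\log(n)/3 .
\]

\emph{Integrated CDFs under (H).} Use \eqref{eq:single} with $h=\delta_n$, $r=0$ and $v=1$. The densities take values in $[0,1]$, $\chi_m^2\le c_0\varepsilon^2h^{2\alpha+1}=c_0\varepsilon^2\rho_n$, and $\Delta_m(z_m,1/2)=\varepsilon\delta_n^\alpha/2$.

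\emph{Both targets under (Z).} Let $h=\delta_n$ and $Y\in\{0,1\}$. In the base family put $\PP(Y=0\mid X=x)=1/2-\eta S(x)$, and in the $m$th alternative add $\varepsilon h^\alpha\kappa((x-z_m)/h)$. For small $\varepsilon$, the derivatives of these probabilities lie between $-2\eta S'$ and $0$, so the families belong to $\mathcal P$. Again $\chi_m^2\le c_0\varepsilon^2\rho_n$, and both $F_{z_m}(0)$ and $M_{z_m}(1)$ change by $\varepsilon\delta_n^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} (i)]
For large $\gamma$, condition (P) gives $\E[(|Y|-\gamma)_+\mid X=x]\lesssim\gamma^{1-\lambda}$ and
\[
\sigma^2(\gamma):=\sup_{x\in I}\E[t_\gamma(Y)^2\mid X=x]\lesssim
\begin{cases}1,&\lambda>2,\\ \log\gamma,&\lambda=2,\\ \gamma^{2-\lambda},&\lambda<2.\end{cases}
\]

\emph{Discrete setting.} Antitonic regression does not increase the maximum distance to an antitonic vector \citep[Corollary B, p.~42]{Robertson1988}. So it suffices to treat the empirical version of $M_j$ in a single sample $Y_1,\dots,Y_w$, where $w\ge np/2$ with probability tending to one.

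We have $\xi(y,z)=-z\int_0^1\one\{sz\le y\}\,ds$. The integral lies in $[0,1]$ and is nonincreasing in $z$. Let $\epsilon_l$ be independent random signs. By summation by parts, $\sup_y|\sum_l\epsilon_l\xi(y,Y_l)|$ is at most the largest absolute partial sum of the $\epsilon_lY_l$, taken in increasing order of $Y_l$. Symmetrization and Doob's $L_2$ inequality therefore give
\begin{equation}\label{eq:onesample}
\E\sup_y\Bigl|\frac1w\sum_{l=1}^w(y-Y_l)_+-M_j(y)\Bigr|
\le\frac4w\,\E\Bigl(\sum_{l=1}^wY_l^2\Bigr)^{1/2}
\lesssim\frac{\sigma(\gamma)}{w^{1/2}}+\gamma^{1-\lambda}.
\end{equation}
For $\gamma=n^{1/\lambda}$, the right-hand side is $\lesssim c_n$.

\emph{Continuous setting.} Let $h=c_n$, $k=\lfloor nph/8\rfloor$ and
\[
R=\max_{0\le b-a<k}\ \sup_y\Bigl|\sum_{l=a}^b\{(y-Y_l)_+-M_{X_l}(y)\}\Bigr| .
\]
Truncate the responses at $\gamma=n^{1/\lambda}/\log(n)$. By Lemma \ref{lem:bernstein} (i), with probability at least $1-4/n$, the version of $R$ for the truncated responses is at most $(2uk)^{1/2}\sigma(\gamma)+u\gamma$. For $\lambda\le2$ we have $uk\sigma^2(\gamma)\lesssim h\log(n)^2n^{2/\lambda}=o(n^{2/\lambda})$. So for every $\lambda>1$ this bound is $\lesssim(uk)^{1/2}+n^{1/\lambda}$.

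Truncation changes the expected sums by $\lesssim k\gamma^{1-\lambda}=o(n^{1/\lambda})$. The probability that it affects two responses whose indices differ by less than $k$ is at most $nk\gamma^{-2\lambda}\lesssim h\log(n)^{2\lambda}\to0$. Outside this event, it changes each sum by at most $\max_l|Y_l|=O_\PP(n^{1/\lambda})$. Since $h^3\ge\rho_n$ and $h^2\ge n^{1/\lambda-1}$, we obtain
\[
R/k=O_\PP\bigl((\rho_n/h)^{1/2}+n^{1/\lambda-1}/h\bigr)=O_\PP(h).
\]

We conclude as in \citet{Moesching2020} and \citet{Henzi2021}. Let $x\in I(h)$, and let $a$ be the first index with $X_a\ge x-h$. For $b\ge i(x)$, the set $\{a,\dots,b\}$ has $w\ge k$ elements, and it splits into at most $2w/k$ runs of at most $k$ indices. By \eqref{eq:minmax},
\[
\tilde M_x(y)\le\max_{b\ge i(x)}\mathbb A_{a,b}(y)\le M_{x-h}(y)+2R/k\le M_x(y)+Lh+2R/k .
\]
The lower bound follows in the same way, by fixing $b$ as the last index with $X_b\le x+h$.
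\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} (ii)]
By \eqref{eq:transfer}, it suffices to prove the lower bound for $\hat F$.

\emph{Discrete setting.} Let $Z$ be symmetric on $[-2,2]$ with $\PP(Z>2-v)=(v/2)^\beta/2$ for $0\le v\le2$. For $\lambda>2$, let $F_1$ and $F_2$ be the laws of $Z$ and $Z/2$. For $\lambda\le2$, mix each of these laws with weight $1/(2\lambda)$ on the law with CDF $|y|^{-\lambda}$, $y\le-1$. Then (P) and (H) hold, the means are equal, and $F_1\icv F_2$ by Jensen's inequality.

Let $\bar Y_1$ and $\bar Y_2$ be the sample means. By the central limit theorem for normal and stable domains of attraction \citep[Section XVII.5]{Feller1971}, $(\bar Y_1-\bar Y_2)/c_n$ converges to a nondegenerate symmetric normal or stable law. Hence there is $a>0$ with $\PP(\bar Y_1-\bar Y_2>ac_n)\ge1/3$ for large $n$. Define $v$ by $v^{1+\beta}=ac_n/12$, and put $y=2-v$. The empirical integrated CDFs of the two samples satisfy
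\[
\mathbb M_1(y)-\mathbb M_2(y)=\bar Y_2-\bar Y_1+U,
\]
where $U$ is the average of $(Y_l-y)_+$ in the first sample. As $\E U\le v^{1+\beta}$, Markov's inequality gives $\PP(U>ac_n)\le1/12$. So $\mathbb M_1(y)<\mathbb M_2(y)$ with probability at least $1/4$.

The function $\tilde M_1$ is the maximum of $\mathbb M_1$ and the integrated empirical CDF of the pooled sample. It is convex and thus equals $\hat M_1$. On the above event it agrees with the pooled function near $y$, so $1-\hat F_1(y)$ is the fraction of all $n$ responses that exceed $y$. Since $nv^\beta\to\infty$ and $F_2(y)=1$, this fraction is $(1/2+o_\PP(1))(1-F_1(y))$. The claim follows from $1-F_1(y)\asymp v^\beta\asymp c_n^{\beta/(1+\beta)}$.

\emph{Continuous setting.} Take $\alpha=1$ and $h=c_n$, use \eqref{eq:single} and \eqref{eq:scales}, and add all $N$ perturbations to the base family. Then $r=c_n^{\beta/(1+\beta)}$, and
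\begin{equation}\label{eq:gap}
F_{z_m}(0)-F_{z_m+h}(0)\ge\varepsilon r,\qquad F_x(0)-F_x(-1)\ge1/16 .
\end{equation}
Let $E_m$ be the event that $\tilde M_{z_m}=\tilde M_{z_m+h}$ on $[-1,\infty)$. On $E_m$, Lemma \ref{lem:gcm} and \eqref{eq:gap} show that the error of $\hat F$ at $z_m$ or $z_m+h$ is at least $\min\{\varepsilon r/2,1/32\}$. It remains to bound $\PP(\bigcup_mE_m)$ from below.

For $t\in[z_m-h/2,z_m+3h/2]$, let $\Gamma_m(t,y)$ be the average of $(y-Y_l)_+$ over $X_l\in(t,z_m+2h]$, minus its average over $X_l\in[z_m-2h,t]$. On the event of Lemma \ref{lem:design}, \eqref{eq:break} shows that
\begin{equation}\label{eq:pool}
E_m\text{ occurs if }\Gamma_m(t,y)\ge0\text{ for all such }t\text{ and all }y\ge-1 .
\end{equation}
For any one $m$ and responses in $[-2,2]$, we also have
\begin{equation}\label{eq:noise}
\sup_{t,y}\bigl|\Gamma_m(t,y)-\E[\Gamma_m(t,y)\mid X_1,\dots,X_n]\bigr|=O_\PP((nh)^{-1/2})=o_\PP(h).
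\end{equation}
To see this, condition on the covariates. A sum of $w$ of the centred functions $(y-Y_l)_+-M_{X_l}(y)$ has supremum norm at most $\int_{-2}^2|\sum_l(\one\{Y_l\le z\}-F_{X_l}(z))|\,dz$, whose mean is at most $2w^{1/2}$. The norms of the partial sums over $U_m$ form a submartingale, so their maximum is $O_\PP((nh)^{1/2})$ by Doob's inequality. Both averages in $\Gamma_m$ have of the order of $nh$ terms, and $nh^3\to\infty$.

Suppose that $\lambda\ge3$. Let $P_0$ be the law of the sample, and let $P_m$ be its law when $S(x)$ is replaced by $S(x)-2(x-z_m)$ on $U_m$. These auxiliary families violate the order: they have $\partial_xM_x(y)\ge\eta/6$ on $U_m\times[-1,\infty)$. The covariate means in the two parts of $U_m$ differ by $2h(1+o_\PP(1))$, uniformly in $t$. So under $P_m$ the conditional mean in \eqref{eq:noise} is at least $\eta h/6$ for all $t$ and all $y\ge-1$, with probability tending to one. By \eqref{eq:pool} and \eqref{eq:noise}, $\min_mP_m(E_m)\to1$. Since $\chi_m^2\le c_0\eta^2h^3=c_0\eta^2\rho_n$, Lemma \ref{lem:mixture} applies for small $\eta$. It gives $P_0(\bigcup_mE_m)\to1$.

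Suppose that $\lambda<3$, and put $\gamma=n^{1/\lambda}=nh^2$. Modify the family by replacing each response, independently with probability $1/n$, by a uniform variable on $[-\gamma,-\gamma/2]$. The order, (C2) and (H) are preserved, (P) holds with $y_0=2$, and the bounds in \eqref{eq:gap} change only by the factor $1-1/n$. With probability tending to $1/(20e)$, exactly one response is replaced and its covariate lies in $(z_m+3h/2,z_m+2h]$ for some $m$. Condition on this event and on that covariate; the other observations remain independent draws from the unmodified model. Before the replacement, $\Gamma_m\ge-24\eta h-o_\PP(h)$ by \eqref{eq:ordered} and \eqref{eq:noise}. With probability tending to one, $U_m$ contains at most $5nh$ covariates. The replacement then raises $\Gamma_m(t,y)$ by at least
\[
\frac{\gamma/2-2}{5nh}\ge\frac h{20}
\]
for all $t$ and all $y\ge-1$. Since $24\eta<1/20$, \eqref{eq:pool} shows that $E_m$ occurs with conditional probability tending to one.
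\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bands}]
(i) The proof of \eqref{eq:band} used only (P). On that event, the order gives $\underline M\le M\le\overline M$, and convexity of $M_x$ gives $\underline F\le F\le\overline F$. Under (C1) and (C2), let $x\in I(\delta_n)$. The blocks formed by the covariates in $[x-\delta_n,x]$ and in $[x,x+\delta_n]$ show that $\|\overline M_x-\underline M_x\|_\infty\lesssim\delta_n^\alpha$. By (H), the width at $y\in J$ is then $\lesssim v^\beta+\delta_n^\alpha/v$ for every $v>0$. Take $v=\delta_n^{\alpha/(1+\beta)}$.

(ii) Use \eqref{eq:single} and \eqref{eq:scales} with $h=\delta_n$, so that $r=\omega_n$. Let $P_0$ correspond to the base family, with CDFs $F_x^0$. Let $\pi_m$ be the nondecreasing map that fixes $z_m$ and all points outside $U_m$, and sends every other point of $U_m$ to the nearer endpoint of $U_m$. Let $P_m$ correspond to the integrated CDFs $M^0_{\pi_m(x)}+\Delta_m(\pi_m(x),\cdot)$. This family is $\icv$-increasing and satisfies (H), and its CDF at $(z_m,0)$ is $F^0_{z_m}(0)+\varepsilon\omega_n$. For $x\ne z_m$ its density is $f^0_{\pi_m(x)}$, so $\chi_m^2\le c_0\eta^2h^{2\alpha+1}=c_0\eta^2\rho_n$.

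Let $E$ be the event that for some $m$ the upper limit of the band at $(z_m,0)$ is at least $F^0_{z_m}(0)+\varepsilon\omega_n$. Coverage gives $\min_mP_m(E)\ge1-a-o(1)$. For small $\eta$, Lemma \ref{lem:mixture} gives the same bound for $P_0(E)$. If $E$ occurs and the band covers $F^0$, its maximal width is at least $\varepsilon\omega_n$.
\end{proof}

\end{document}
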